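\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\Z{\mathbb Z} \def\C{\mathbb C} \def\E{\mathfrak E}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The Lagrange theorem for complex continued fractions -- a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: Primary 11J70;
Secondary 11A55.}
\footnotetext{\emph{Key words and phrases}: Complex continued fractions,
quadratic surds, Lagrange theorem, iteration sequences, Eisenstein integers.}}

\begin{abstract}
We give a short proof of Dani's analogue of the Lagrange theorem for continued
fractions over a discrete subring of $\C$. The proof rests on a single identity
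and does not involve the convergents, so no hypothesis on their denominators is
needed. We also give brief proofs of his theorems on expansions over the
Eisenstein integers.
\end{abstract}

\section{Introduction}

Lagrange's theorem, that the continued fraction of a quadratic surd is
eventually periodic, was carried over to complex numbers by A.~Hurwitz \cite{H}
in 1887, for the nearest integer algorithms over the Gaussian and Eisenstein
integers. Dani and Nogueira \cite{DN} treated more general expansions over the
Gaussian integers. Dani \cite[Theorem~4.2]{D} then formulated the theorem for
iteration sequences over any discrete subring of $\C$: such a sequence for a
quadratic surd takes finitely many values, provided that it stays away from the
closed unit disc and the denominators of the convergents tend to infinity.

The proof in \cite{D} adapts the classical one \cite[Theorem~177]{HW}, in which
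the coefficients of certain quadratic equations are expressed through the
convergents and bounded by means of an approximation estimate. Dani and
Sahasrabudhe \cite{DS} carry out this argument along suitable subsequences,
obtaining periodicity for a wide class of algorithms, and finiteness of the
whole iteration sequence when, in addition, the denominators are monotonic.
Martin \cite{M} proves finiteness and periodicity, also through the
convergents, for an algorithm over arbitrary imaginary quadratic fields.
Lukyanenko and Vandehey \cite{LV} give a geometric proof of periodicity for
proper and discrete Iwasawa continued fractions.

In this paper we compare each quadratic equation only with the next one. This
gives a relation between consecutive leading coefficients, which shows both
that they are bounded and that the iteration sequence takes finitely many
values. The argument is contained entirely in the proof of
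Theorem~\ref{lagrange}. The other propositions, and \S4, serve to recover the
converse and the theorems of \cite{D} on Eisenstein integers.

The ingredients have precedents. Transforming the equation one step at a time
goes back to Lagrange, and for real numbers periodicity proofs avoiding the
approximation estimate have long been known; see Perron \cite{Pe}, who also
discusses one due to Ballieu, and Northshield \cite{N}. Contracting inequalities
for leading coefficients are familiar from the reduction of binary quadratic
forms. The closest counterpart of our inequality that we know is the one for
Hermitian forms used by Park \cite[Lemma~2.1 and Proposition~2.2]{Pa} to
construct finite Markov partitions. No result from these works is assumed below.

\section{Preliminaries on iteration sequences}

Throughout, $\Gamma$ is a discrete subring of $\C$ containing $1$, and $K$ is
its quotient field. Bounded subsets of $\Gamma$ are finite. By considering
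powers we see that nonzero elements of $\Gamma$ have absolute value at
least~$1$.

By an {\it iteration sequence} for $z\in\C$ over $\Gamma$ we mean a sequence
$\{z_n\}_{n=0}^\infty$ with $z_0=z$ and $|z_n|\geq 1$ for $n\geq 1$, whose
{\it partial quotients} $a_n=z_n-z_{n+1}^{-1}$ all lie in $\Gamma$. We write
$$w_n=z_n-a_n=z_{n+1}^{-1}\qquad (n\geq 0).$$
We shall be concerned with sequences for which there is an $r<1$ such that
\begin{equation}\label{r}
|w_n|\leq r\quad\mbox{for all } n\geq 0.
\end{equation}
This is equivalent to the condition in \cite{D} that $|z_n|>1+\alpha$ for some
$\alpha>0$ and all $n\geq 1$.

An {\it algorithm} is a map $f:\C\to\Gamma$ with $|\zeta-f(\zeta)|\leq 1$ for
all $\zeta$; its {\it fundamental set} is
$\Phi_f=\{\zeta-f(\zeta)\mid \zeta\notin K\}$. It produces an iteration sequence
for each $z\notin K$, by the rules $a_n=f(z_n)$ and $z_{n+1}=(z_n-a_n)^{-1}$.
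Condition~\eqref{r} holds if $\Phi_f$ lies in the ball $B(0,r)$ with center $0$
and radius~$r$.

The numerators and denominators of the {\it convergents} are given by
$p_{-1}=1$, $p_0=a_0$, $q_{-1}=0$, $q_0=1$ and
$$p_{n+1}=a_{n+1}p_n+p_{n-1},\qquad q_{n+1}=a_{n+1}q_n+q_{n-1}.$$
By induction, $q_np_{n-1}-p_nq_{n-1}=(-1)^n$. The next proposition is not used
for Theorem~\ref{lagrange}. Its first part is standard, and an estimate of the
form in the second part occurs in \cite{M}.

\begin{proposition}\label{conv}
For an iteration sequence for $z$ over $\Gamma$ satisfying \eqref{r}, the
following hold:

i) $q_nz-p_n=(-1)^nw_0\cdots w_n$ and $q_n\neq 0$ for all $n\geq 0$, and
$p_n/q_n\to z$;

ii) $|z-\frac{p_n}{q_n}|\leq \frac r{1-r^2}|q_n|^{-2}$ for all $n\geq 0$.
\end{proposition}

\begin{proof}
i) Put $e_{-1}=-1$ and $e_n=-w_ne_{n-1}$ for $n\geq 0$. As
$-w_{n+1}=a_{n+1}-w_n^{-1}$, we have $e_{n+1}=a_{n+1}e_n+e_{n-1}$. The numbers
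$q_nz-p_n$ obey the same recurrence and agree with $e_n$ for $n=-1,0$, so they
agree for all $n$. If $q_n=0$ then $0<|p_n|=|e_n|<1$, which is impossible in
$\Gamma$. Thus $|q_n|\geq 1$ and $|z-p_n/q_n|\leq r^{n+1}$.

ii) We have $q_{n-1}e_n-q_ne_{n-1}=(-1)^n$. Multiplication by $w_n$ gives
$$q_ne_n=w_n^2\,q_{n-1}e_{n-1}+(-1)^nw_n.$$
Since $q_{-1}=0$, it follows that $|q_ne_n|\leq r+r^3+\cdots=r/(1-r^2)$.
\end{proof}

\section{The Lagrange theorem}

A {\it quadratic surd} over $K$ is a complex number of degree $2$ over $K$. We
first dispose of the easy direction, by the usual argument.

\begin{proposition}\label{euler}
Let $z\notin K$ have an iteration sequence over $\Gamma$ satisfying \eqref{r}.
If $\{z_n\}$ takes finitely many values, or if $\{a_n\}$ is eventually periodic,
then $z$ is a quadratic surd over $K$.
\end{proposition}

\begin{proof}
By Proposition~\ref{conv}(i), applied to a shifted sequence, $z_m$ is determined
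by $a_m,a_{m+1},\dots$. So in either case $z_m=z_{m+k}$ for some $m\geq 0$ and
$k\geq 1$. As $K(z_m)=K(z)$, we may take $m=0$. Then $w_{k-1}=z^{-1}$, and the
same proposition gives $z(q_{k-1}z-p_{k-1})+q_{k-2}z-p_{k-2}=0$, with
$q_{k-1}\neq 0$.
\end{proof}

We come to the main theorem. It is Theorem~4.2 of \cite{D}, with the hypothesis
$|q_n|\to\infty$ omitted.

\begin{theorem}\label{lagrange}
Let $z$ be a quadratic surd over $K$, and let $\{z_n\}$ be an iteration sequence
for $z$ over $\Gamma$ such that $|z_n|>1+\alpha$ for some $\alpha>0$ and all
$n\geq 1$. Then $\{z_n\}$ takes only finitely many values. If the sequence is
produced by an algorithm, then $\{a_n\}$ is eventually periodic.
\end{theorem}

\begin{proof}
Choose $P_0\in\Gamma[X]$ of degree $2$ with $P_0(z)=0$, and put
$\delta=P_0'(z)$. Since $z\notin K$, we have $\delta\neq 0$. Define
$$P_{n+1}(X)=X^2P_n(a_n+X^{-1})\qquad (n\geq 0).$$
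These are polynomials over $\Gamma$ of degree at most $2$. Let $A_n$ be the
coefficient of $X^2$ in $P_n$; then $A_{n+1}=P_n(a_n)$. Evaluating the defining
relation and its derivative at $X=z_{n+1}$, where $a_n+X^{-1}=z_n$, we find by
induction that
$$P_n(z_n)=0,\qquad P_n'(z_n)=(-1)^n\delta.$$
As $a_n=z_n-w_n$, the Taylor expansion of $P_n$ at $z_n$ now gives
\begin{equation}\label{key}
A_{n+1}=A_nw_n^2-(-1)^n\delta\,w_n.
\end{equation}

We have $|w_n|\leq r$, where $r=(1+\alpha)^{-1}<1$. Hence
$|A_{n+1}|\leq r^2|A_n|+r|\delta|$, and by induction
$$|A_n|\leq M:=\max\left\{|A_0|,\ \frac{r|\delta|}{1-r^2}\right\}
\quad\mbox{for all } n.$$
Being in $\Gamma$, the $A_n$ therefore take finitely many values. But then
\eqref{key} exhibits $w_n=z_{n+1}^{-1}$ as a root of one of finitely many
polynomials, all nonzero since $\delta\neq 0$. So $\{z_n\}$ takes finitely many
values.

In particular $z_m=z_{m+k}$ for some $m\geq 0$ and $k\geq 1$. Under an algorithm
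$z_n$ determines $a_n$ and $z_{n+1}$, and so $a_{n+k}=a_n$ for all $n\geq m$.
\end{proof}

Combining this with Proposition~\ref{euler} gives the following statement. It
contains \cite[Corollary~4.3]{D}, where the partial quotients are subject to a
further restriction, called Condition~$\mathcal C$.

\begin{corollary}\label{alg}
Let $f:\C\to\Gamma$ be an algorithm with $\Phi_f\subset B(0,r)$ for some $r<1$.
A number $z\notin K$ has eventually periodic partial quotients with respect to
$f$ precisely when it is a quadratic surd over $K$.
\end{corollary}

\begin{remark}
Let $N$ be the number of elements of $\Gamma$ of absolute value at most $M$.
By \eqref{key}, each $w_n$ is a root of $AX^2+\delta X+C$ with $A$ and $C$ among
these elements. Thus, given $z$ and $\alpha$, one set of at most $2N^2$ points
contains the terms $z_n$, $n\geq 1$, of all the iteration sequences in the
theorem.
\end{remark}

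\begin{remark}
The proof in \cite{D} uses the bound $|q_nz-p_n|\leq\alpha^{-1}|q_n|^{-1}$ for
all $n$, while \cite[Proposition~2.2]{D} supplies it only when
$|q_{n-1}|<|q_n|$. Proposition~\ref{conv}(ii) would supply it for the other
indices. Identity~\eqref{key} makes this unnecessary. It also replaces the last
stage of the classical proof, in which the middle coefficients are controlled
through the discriminant.
\end{remark}

\section{Expansions over the Eisenstein integers}

Let $j=\sqrt3\,i$ and $\rho=\frac12(1+j)$, and take $\Gamma=\E=\Z[\rho]$. Its
elements are the numbers $\frac12(x+yj)$ with $x,y$ integers of the same parity.
The smallest nonzero values of $|a|^2$ on $\E$ are $1,3,4,7,9,12$; the first
three are attained exactly at the numbers $\rho^k$, $\rho^kj$ and $2\rho^k$
respectively. For an algorithm $f$ write $C_f(a)=\{\zeta\mid f(\zeta)=a\}$, and
for a set $S$ of nonzero numbers write $S^{-1}$ for the set of their inverses.

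The following is Theorem~5.1 of \cite{D}, with $r/(1-r)$ improved to
$r/(1-r^2)$. There the second and third assertions are deduced from the first;
here they require only condition~(a).

\begin{theorem}\label{eisen}
Let $f:\C\to\E$ be an algorithm with the following properties:

a) $\Phi_f\subset B(0,r)$, where $r<1$;

b) $|f|>1$ on $\Phi_f^{-1}$;

c) $\rho^{-k}t+C_f(\rho^kj)^{-1}$ does not meet $C_f(\rho^{-k}t)\cap\Phi_f^{-1}$,
for any $k\in\Z$ and $t\in\{j-1,j,j+1\}$.

\noindent Then the expansion of any $z\notin K$ with respect to $f$ satisfies:

i) $|q_{n-1}|<|q_n|$ for all $n\geq 1$;

ii) $p_n/q_n\to z$, and $|z-\frac{p_n}{q_n}|\leq\frac r{1-r^2}|q_n|^{-2}$ for all
$n\geq 0$;

iii) $\{a_n\}$ is eventually periodic precisely when $z$ is a quadratic surd
over~$K$.
\end{theorem}

\begin{proof}
Assertions (ii) and (iii) follow from Proposition~\ref{conv} and
Corollary~\ref{alg}. For (i) we condense the argument of \cite{D}. Put
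$s_n=q_{n-1}/q_n$, so that $s_0=0$ and $s_n^{-1}=a_n+s_{n-1}$ for $n\geq 1$.
By (b), $|a_n|>1$ for $n\geq 1$; in particular $|s_1|<1$. If (i) fails, there is
an $n\geq 1$ with $|s_{n-1}|,|s_n|<1\leq|s_{n+1}|$. Put $a=a_n$ and $b=a_{n+1}$.
Then $|b+s_n|\leq 1$, so $1<|b|<2$ and $b=\rho^kj$ for some $k$. With
$u=s_n^{-1}=a+s_{n-1}$ we have
$$|2u+\bar b|^2-1=2\left(|bu+1|^2-|u|^2\right)\leq 0.$$
Thus
\begin{equation}\label{bad}
|b|=\sqrt3\quad\mbox{and}\quad|2a+\bar b|<3.
\end{equation}
For $t=\rho^ka=\frac12(x+yj)$ the inequality reads $x^2+3(y-1)^2<9$, and as
$|t|>1$ this forces $t\in\{j-1,j,j+1\}$. But then $z_n=a+z_{n+1}^{-1}$ belongs
to both sets in~(c), a contradiction.
\end{proof}

We end with the nearest integer algorithm, for which monotonicity is due to
Hurwitz \cite{H} and the growth estimate is \cite[Theorem~6.1]{D}. The reduction
to inequality~\eqref{pair} below is taken from \cite{D}; its verification is
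shortened by writing small partial quotients as sums of two units.

\begin{theorem}
For the nearest integer expansion over $\E$ of any $z\notin K$, we have
$|q_n|>|q_{n-1}|$ and $|q_{n+1}|>\frac32|q_{n-1}|$ for all $n\geq 1$.
\end{theorem}

\begin{proof}
For all $m\geq 0$ and all units $\eta$ we have $|w_m|\leq 1/\sqrt3$ and
$|w_m|\leq|w_m-\bar\eta|$. The first inequality gives
$|a_{m+1}|\geq\sqrt3-1/\sqrt3>1$, so $|a_{m+1}|\geq\sqrt3$. The second can be
written either as $\re(\eta w_m)\leq\frac12$ or as $|z_{m+1}-\eta|\geq 1$. Fix
$n\geq 1$ and put $a=a_n$, $b=a_{n+1}$. We claim that
\begin{equation}\label{pair}
|ab+1|-|b|>\tfrac32.
\end{equation}
If $|a|\geq\sqrt7$, the left side is at least $(\sqrt7-1)\sqrt3-1>\frac32$.
Otherwise $a=\eta_1+\eta_2$ with $\eta_1,\eta_2$ units. Then
$|\eta_1+z_{n+1}^{-1}|=|z_n-\eta_2|\geq 1$, that is,
$\re(\eta_1z_{n+1})\geq-\frac12$. As $b=z_{n+1}-w_{n+1}$, we get
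$\re(\eta_1b)\geq-1$. The same holds for $\eta_2$, and so $\re(ab)\geq-2$.

If $|b|=\sqrt3$, then $\re(\eta_1b),\re(\eta_2b)\in\{0,\pm\frac32\}$, so
$\re(ab)\geq 0$. Hence $|ab+1|^2$ exceeds $9$ and is therefore at least $12$.
If $|b|=2$, then either $|ab|^2=16$, or $|ab|^2=12$ and $\re(ab)\in\{0,3\}$; in
both cases $|ab+1|^2\geq 13$. If $|b|\geq\sqrt7$, then
$|ab+1|^2\geq 3|b|^2-3\geq\frac{18}7|b|^2$. The left side of \eqref{pair} is
accordingly at least $\sqrt{12}-\sqrt3$, $\sqrt{13}-2$ or $\sqrt{18}-\sqrt7$,
and the claim follows.

The derivation of \eqref{bad} from a failure of monotonicity used only that
$|a_m|>1$ for $m\geq 1$. But when $|b|=\sqrt3$, \eqref{pair} gives
$$\sqrt3\,|2a+\bar b|=|2(ab+1)+1|>2\sqrt3+2>3\sqrt3.$$
So \eqref{bad} never occurs, and $\{|q_n|\}$ is strictly increasing. Finally,
$q_{n+1}=(ab+1)q_{n-1}+bq_{n-2}$, and \eqref{pair} yields
$|q_{n+1}|>\frac32|q_{n-1}|$.
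\end{proof}

\begin{thebibliography}{99}

\bibitem{D} S.G. Dani, Continued fraction expansions for complex numbers -- a
general approach, Acta Arith. 171 (2015), 355--369; arXiv:1509.04500.

\bibitem{DN} S.G. Dani and A. Nogueira, Continued fractions for complex numbers
and values of binary quadratic forms, Trans. Amer. Math. Soc. 366 (2014),
3553--3583.

\bibitem{DS} S.G. Dani and O. Sahasrabudhe, Continued fraction expansions of
complex numbers, Lagrange's theorem, and badly approximable numbers,
arXiv:2512.06937.

\bibitem{HW} G.H. Hardy and E.M. Wright, {\it An Introduction to the Theory of
Numbers}, Oxford University Press.

\bibitem{H} A. Hurwitz, \"Uber die Entwicklung complexer Gr\"ossen in
Kettenbr\"uche, Acta Math. 11 (1887), 187--200.

\bibitem{LV} A. Lukyanenko and J. Vandehey, A geometric proof of Lagrange's
theorem for continued fractions, arXiv:2603.12425.

\bibitem{M} D.E. Martin, Continued fractions over non-Euclidean imaginary
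quadratic rings, arXiv:1908.00121.

\bibitem{N} S. Northshield, A short proof and generalization of Lagrange's
theorem on continued fractions, Amer. Math. Monthly 118 (2011), 171--175.

\bibitem{Pa} K. Park, Finite Markov partitions and conformal graph-directed
Markov systems for complex continued fractions, arXiv:2612.40070.

\bibitem{Pe} O. Perron, Neue Periodizit\"atsbeweise f\"ur die regelm\"a\ss igen
und halbregelm\"a\ss igen Kettenbr\"uche quadratischer Irrationalzahlen,
Sitzungsber. Bayer. Akad. Wiss., Math.-Naturwiss. Kl. (1954), 321\,ff.

\end{thebibliography}

\end{document}
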